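# Which finite groups have an irreducible full spark orbit?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis and Oussa asked which representations of finite groups have a full spark orbit. We prove that the degree of a nonlinear irreducible full spark representation is a Hall divisor of the group order and disconnects the prime graph. This reduces the irreducible problem, over all finite groups, to a short explicit list. We also construct infinite families of nonsolvable examples and settle the problem for $GL_2(q)$. Finally, we determine exactly the groups all of whose irreducible representations are full spark. They are the abelian groups, the groups $\mathbb F_p\rtimes H$ with $H\le\mathbb F_p^\times$, the affine groups $AGL_1(q)$, and $A_5$.

## 1. Introduction

Let $\pi:G\to GL(V)$ be a complex representation of a finite group, with character $\chi$ and degree $d\le |G|$. It is **full spark** if there is $v\in V$ such that any $d$ members of $(\pi(g)v)_{g\in G}$ are linearly independent. Equivalently, for every $d$-subset $S\subset G$, the polynomial $v\mapsto\det(\pi(g)v)_{g\in S}$ is nonzero. If $\pi$ is also irreducible and unitary, a generic orbit is then a full spark equal norm tight frame.

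Following [MO], call $G$ **irreducibly full spark** if all its irreducible representations are full spark. Malikiosis and Oussa raise the problems of characterizing full spark representations and of classifying irreducibly full spark groups.

### Previous results

- Alexeev, Cahill and Mixon [ACM] found a necessary equidistribution condition for cyclic groups, and proved it sufficient for prime power order.
- Gabor systems over $\mathbb Z_d$, which are projective orbits, are generically full spark. This is due to Lawrence, Pfander and Walnut for prime $d$ [LPW], and to Malikiosis for all $d$ [M1]. Over noncyclic abelian groups they are never full spark [M2].
- Oussa and Sheehan treated dihedral groups [OS].
- Malikiosis and Oussa [MO] proved that $\mathbb F_p\rtimes H$ is irreducibly full spark. They also gave examples for $\mathbb Z_{p^n}\rtimes H$, and obstructions such as a nontrivial centre.

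All these families are solvable. I know of no earlier classification result for arbitrary finite groups.

### New results

**Theorem 1.** *Let $\pi$ be irreducible and full spark of degree $d$. Then $\gcd(d,|G|/d)=1$, and the order of each element of $G$ either divides $d$ or is coprime to $d$.*

Below, $p$ is a prime and $q$ a prime power. For odd $q$, define $\epsilon=\pm1$ by $q\equiv\epsilon\pmod 4$. For an odd square $q$, let $M(q)$ be the sharply 3-transitive group of degree $q+1$ other than $PGL_2(q)$.

The characters of degree $q\pm1$ of $PSL_2(q)$, and of degree $q^2+1$ of $Sz(q)$, are indexed by pairs $\{\theta,\theta^{-1}\}$ of linear characters of a cyclic torus $C$. Here $|C|=(q\mp1)/\gcd(2,q-1)$ and $|C|=q-1$, respectively. On $C\setminus\{1\}$ the character equals $\pm(\theta+\theta^{-1})$. We call $\theta$ its *parameter*.

**Theorem 2.** *Let $\pi$ be irreducible and full spark of degree $d\ge2$. Then $\pi$ is faithful and occurs in the following table, where $q\ge5$ in rows 2–5. Conversely, every irreducible representation in rows 2–4 is full spark.*

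| Row | $G$ | Degree |
|---|---|---|
| 1 | A Frobenius group $(E\times\mathbb Z_N)\rtimes C_d$, where either $E=1$, or $E=\mathbb F_q$ with $q=d+1$ not prime and $\gcd(q,N)=1$ | $d$ |
| 2 | $PSL_2(q)$, $PGL_2(q)$ | $q$ |
| 3 | $PSL_2(q)$, $q$ even | $q\pm1$, with faithful parameter |
| 4 | $PSL_2(q)$, $q$ prime | $(q+\epsilon)/2$ |
| 5 | $PSL_2(q)$, $q$ odd | $q-\epsilon$, with faithful parameter |
| 6 | A sharply 2-transitive group of degree $q$ with noncyclic stabilizer, or $A\Gamma L_1(q)$ with $q=2^r$, $r$ prime | $q-1$ |
| 7 | $M(q)$ | $q$ |
| 8 | $Sz(q)$ | $q^2$, or $q^2+1$ with faithful parameter |
| 9 | $A_7$; $PSL_3(4)$; $M_{11}$; $J_1$ | $35$; $63,64$; $55$; $120,209$ |

For $GL_2(q)$, as for Gabor frames, one takes a single vector from each coset of the centre. We then say *full spark modulo the centre*.

**Theorem 3.** *Let $q\ge3$. A nonlinear irreducible representation of $GL_2(q)$ is full spark modulo the centre if and only if it is one of the following:*

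- *a twist of the Steinberg representation;*
- *a principal series representation $I(\alpha,\beta)$ with $\alpha/\beta$ of order $q-1$;*
- *a cuspidal representation $\pi_\theta$ with $\theta^{q-1}$ of order $q+1$.*

This gives full spark equal norm tight frames of $q^3-q$ vectors in dimensions $q-1$, $q$ and $q+1$.

**Theorem 4.** *Let $G$ be as in row 1 and let $\pi$ be faithful and irreducible. Suppose a generator of $C_d$ acts on $\mathbb Z_N$ as multiplication by $u$.*

*(a) If $E=1$, then $\pi$ is full spark if and only if all $d\times d$ minors of*
$$\mathcal F=(\eta^{u^iy})_{i\in\mathbb Z_d,\;y\in\mathbb Z_N}$$
*are nonzero, where $\eta$ is a primitive $N$th root of unity.*

*(b) For either choice of $E$, the representation $\pi$ is full spark whenever all prime factors of $N$ exceed a constant $c(d)$. This includes $N=1$, where $G=AGL_1(q)$.*

**Theorem 5.** *A finite group is irreducibly full spark if and only if it is abelian, $\mathbb F_p\rtimes H$ with $H\le\mathbb F_p^\times$, $AGL_1(q)$, or $A_5$.*

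**Corollary 6.** *Let $\pi$ be irreducible of degree $d\geq2$.*

*(a) If $\pi$ is full spark and not in row 1, then $|G|\le 2d(d+1)(2d+1)$. Equality occurs for infinitely many $d$.*

*(b) Suppose that $|G|$ is odd, or that none of $d-1,d,d+1$ is a prime power and neither of $2d\pm1$ is prime. The latter holds for a set of $d$ of density one. Then $\pi$ is full spark if and only if it is faithful, $G$ is a Frobenius group $\mathbb Z_N\rtimes C_d$, and all maximal minors of $\mathcal F$ are nonzero.*

The corollary follows from the table and Theorem 4(a). Equality in (a) holds in row 4 when $q\equiv3\pmod4$.

**Scope.** Theorems 3 and 5 are complete classifications. I do not prove the converse of Theorem 2 for rows 5–9, and I do not decide row 1 for every $N$ with small prime factors. Reducible representations are not classified. Theorems 2 and 5 use the classification of finite simple groups; Theorems 1, 3 and 4 do not.

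## 2. Restrictions to subgroups

In this section $\pi$ is full spark but need not be irreducible. The first lemma extends the necessary condition of [ACM].

**Lemma 7.** *Every linear character of a subgroup $K\le G$ occurs in $V$ with multiplicity $\lfloor d/|K|\rfloor$ or $\lceil d/|K|\rceil$.*

*Proof.* Let $v$ have a full spark orbit, and take distinct cosets $Kg_1,\dots,Kg_m$. Consider the $K$-map
$$(\mathbb CK)^m\to V,\qquad (a_i)\mapsto\sum_i\pi(a_ig_i)v.$$
It is injective if $m|K|\le d$ and surjective if $m|K|\ge d$. A linear character occurs $m$ times on the left. Take $m=\lfloor d/|K|\rfloor$ and $m=\lceil d/|K|\rceil$. ∎

One consequence will be used several times.

> $(*)$ Suppose $C$ is a cyclic subgroup and $\chi=\pm(\alpha+\beta)$ on $C\setminus\{1\}$, with $\alpha,\beta$ linear. Then $\alpha/\beta$ is faithful.

Indeed, if $\ker(\alpha/\beta)$ were nontrivial, the multiplicity of $\alpha$ on this subgroup would differ by $2$ from that of any other linear character.

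**Lemma 8.** *Let $A$ be a noncyclic abelian group of order $n=p^2$ or $n=8$. Let $W$ be a representation of $A$ such that, on each subgroup, the multiplicities of the linear characters differ by at most $1$. Then $\dim W\equiv0,\pm1\pmod n$.*

*Proof.* After removing copies of the regular representation, $W$ is the sum of a set $X\subset\widehat A$ of $s$ distinct characters. We may assume $0<s<n$. For each subgroup of $\widehat A$, the numbers of points of $X$ in its cosets differ by at most $1$.

Suppose $n=p^2$, and view $\widehat A$ as an affine plane. Put $a=\lfloor s/p\rfloor$. Every line contains $a$ or $a+1$ points of $X$. Counting along the lines through a point outside $X$, and through a point of $X$, gives
$$(p+1)a\le s\le(p+1)a+1.$$
Hence $pa<s<p(a+1)$, so both intersection sizes occur. If $s=(p+1)a$, every line not contained in $X$ has $a$ points of $X$. Thus $a+1=p$ and $s=p^2-1$. If $s=(p+1)a+1$, every line meeting $X$ has $a+1$ points of $X$. Thus $a=0$ and $s=1$.

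Suppose $n=8$. By taking complements, it suffices to exclude $2\le s\le4$. In that range no two points of $X$ differ by an involution. So $\widehat A=C_4\times C_2$ and $s=2$, and the two points differ by an element of order $4$. The two cosets of the subgroup it generates contain $2$ and $0$ points of $X$, a contradiction. ∎

**Lemma 9.** *If a $p$-subgroup $P\le G$ contains a noncyclic abelian subgroup of order greater than $4$, then $d\equiv0,\pm1\pmod{|P|}$.*

*Proof.* Put $n=p^2$ for odd $p$, and $n=8$ for $p=2$. Choose a noncyclic abelian subgroup $A\le P$ of order $n$. If $A=P$, apply Lemmas 7 and 8. Otherwise, induction applied to a maximal subgroup containing $A$ gives $d\equiv0,\pm1\pmod{|P|/p}$.

The group $P$ has a noncyclic abelian quotient $P/K$ of order $n$. For odd $p$ this holds because $P$ is noncyclic. For $p=2$ we use Taussky's theorem [H2, III.11.9]: a nonabelian 2-group with abelianization of order $4$ is dihedral, semidihedral or generalized quaternion. None of these contains $A$.

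By Lemma 7, the $P/K$-module $V^K$ satisfies the hypothesis of Lemma 8, and $|d-|K|\dim V^K|\le|K|-1$. So the distance $\delta$ from $d$ to $|P|\mathbb Z$ satisfies
$$\delta\le2|K|-1<|P|/p-1.$$
Since $\delta\equiv0,\pm1\pmod{|P|/p}$, we get $\delta\le1$. ∎

**Lemma 10.** *Suppose $\pi$ is irreducible and $d\ge2$. Then $\pi$ is faithful. If $1\ne M\trianglelefteq G$, then $V^M=0$, $d<|M|$, the restriction $V|_M$ is multiplicity-free, and $C_G(M)$ is abelian.*

*Proof.* Any two vectors of a full spark orbit are independent, so $\pi$ is faithful. The invariant subspace $V^M$ is therefore zero, and Lemma 7 gives $d<|M|$.

By Clifford's theorem, all constituents of $V|_M$ have the same multiplicity $e$. Suppose $e\ge2$. On each cyclic subgroup of $M$, the multiplicities are divisible by $e$ and differ by at most $1$, so they are equal. Then $\chi$ vanishes on $M\setminus\{1\}$, contradicting $V^M=0$. So $e=1$, and $C_G(M)$ embeds in the commutative algebra $\operatorname{End}_M(V)$. ∎

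## 3. Proof of Theorem 1

Let $p\mid d$. By Lemma 7, $\chi$ vanishes on every element of order $p$. A theorem of Knörr [Kn] then says that $\chi$ has $p$-defect zero, meaning $p\nmid |G|/d$. We include the short argument (compare [Mu]; for the block theory see [N]).

The central element $z=\sum_{g^p=1}g$ acts on $V$ as the scalar $1$. Let $Q$ be a defect group of the $p$-block of $\chi$. In characteristic $p$, the central character of this block factors through the Brauer homomorphism $\operatorname{Br}_Q$, and
$$\operatorname{Br}_Q(z)=\sum_{g\in C_G(Q),\;g^p=1}g.$$
Suppose $Q\ne1$, and choose $x\in Z(Q)$ of order $p$. The set of summands is stable under multiplication by $x$. So the sum is a multiple of $1+x+\dots+x^{p-1}$, which is central in the group algebra of $C_G(Q)$ and has square zero. Hence the central character vanishes at $z$, a contradiction.

This proves $\gcd(d,|G|/d)=1$. By the Brauer–Nesbitt theorem on characters of defect zero, $\chi$ also vanishes on every element of order divisible by $p$.

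Now suppose $G$ has a cyclic subgroup $C$ of order $pr$, where $r\ne p$ is prime. Let $R\le C$ have order $r$. Since $\chi$ vanishes on $C\setminus R$, the multiplicity of $\lambda\in\widehat C$ in $V$ depends only on $\lambda|_R$. Every character of $R$ therefore has multiplicity divisible by $p$. By Lemma 7 these multiplicities are equal, so $r\mid d$. The theorem follows. ∎

Call an element *mixed* if its order neither divides $d$ nor is coprime to $d$. By Theorem 1, no subgroup or quotient of $G$ contains a mixed element.

## 4. Necessity in Theorem 2

Let $\pi$ be irreducible and full spark, with $d\ge2$.

### 4.1. Groups with a nontrivial abelian normal subgroup

Choose an abelian minimal normal subgroup $M$, of prime order if possible. By Lemma 10, $V|_M$ is the sum of one $G$-orbit of $d$ distinct nontrivial characters, and $A=C_G(M)$ is an abelian normal subgroup.

If $p\mid d$, then $\chi$ vanishes on all nontrivial $p$-elements, so every $p$-subgroup fixes a nonzero vector. Lemma 10 therefore gives $\gcd(|A|,d)=1$.

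Suppose a Sylow subgroup $A_p$ of $A$ is noncyclic. Then $d\equiv\pm1\pmod{|A_p|}$: this is Lemma 9, unless $|A_p|=4$, when it holds because $d$ is odd. Applying Lemma 10 to $\Omega=\{x\in A_p:x^p=1\}$ gives
$$|A_p|-1\le d<|\Omega|.$$
So $A_p$ is elementary abelian of order $d+1$. Thus $A=E\times\mathbb Z_N$, with factors of coprime orders, where $E$ is trivial or noncyclic elementary abelian of order $q=d+1$.

**Case $N>1$.** Then $M$ has prime order. So $G/A\le\operatorname{Aut}M$ is cyclic and acts freely on the nontrivial characters of $M$, and hence has order $d$. By Schur–Zassenhaus, $G=A\rtimes C_d$. Since there are no mixed elements, $G$ is Frobenius. If $E\ne1$, the cyclic group $C_d$ is regular on $E\setminus\{0\}$, so it acts as $\mathbb F_q^\times$ on $\mathbb F_q$. This is row 1.

**Case $N=1$.** Then $A=E=M$. The group $H=G/M$ acts faithfully on $M$ and transitively on its nontrivial characters, hence also on $M\setminus\{0\}$. If $|H|=d$, the extension splits and $G$ is sharply 2-transitive, giving row 1 or 6.

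Otherwise, by Theorem 1, $|H|$ has a prime divisor $r\nmid d$. If $q$ were odd, an involution of $G$ would fix no nonzero element of $M$, so it would act as $-1$. Then $H$ would contain a mixed element of order $2r$. Hence $q=2^k$. If $k=2$, then $H=S_3$ and $G=S_4=A\Gamma L_1(4)$.

If $k\ge3$, Lemma 9 shows that $M$ is a Sylow 2-subgroup. So $G=M\rtimes H$ is 2-transitive, and it is solvable by the Feit–Thompson theorem. Huppert [H1] proved that a solvable 2-transitive group of degree $2^k$ lies in $A\Gamma L_1(2^k)$.

The cyclic group $H/(H\cap\mathbb F_q^\times)$ has order divisible by $r$, hence coprime to $d$. So $H$ contains $\mathbb F_q^\times$ and a field automorphism of order $r$. That automorphism centralizes $\mathbb F_{2^{k/r}}^\times$, which must therefore be trivial. Thus $k=r$ and $G=A\Gamma L_1(2^r)$. This is row 6.

### 4.2. The possible socles

Assume now that $G$ has no nontrivial abelian normal subgroup. Let $M=T^k$ be a minimal normal subgroup, with $T$ nonabelian simple. Lemma 10 gives $C_G(M)=1$.

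The constituents of $V|_M$ are nonlinear, so some prime divisor of $|T|$ divides $d$. If $k\ge2$, any two distinct prime divisors of $|T|$ occur together in an element order. Theorem 1 would then give $|M|\mid d$, contradicting $d<|M|$. Hence $T\le G\le\operatorname{Aut}T$.

The *prime graph* of a group has the prime divisors of its order as vertices, with $p$ joined to $r$ when there is an element of order $pr$. By Theorem 1, the prime graph of $G$ is disconnected, and the primes dividing $d$ form a union of components. We use two published results.

- **Gruenberg–Kegel** [W, Theorem A]: if an almost simple group $G$ with socle $T$ has disconnected prime graph, then all prime divisors of $|G:T|$ lie in the component containing $2$.
- **The tables of prime graph components** of the finite simple groups, due to Williams [W] and Kondrat'ev [Ko], with corrections in [KM]. The data we need are stated below.

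Let $o(T)$ be the largest divisor of $|T|$ whose primes lie outside the component of $2$ in the prime graph of $T$. By Gruenberg–Kegel and the inequality $d^2<|G|$, one of the following holds.

**(O)** $d$ is odd, divides $o(T)$, and is coprime to $|G:T|$. In particular $\chi|_T$ is irreducible.

**(E)** $d$ is even, every prime divisor of $|G:T|$ divides $d$, and $d<|G|/d\le o(T)$. In particular $|T|<o(T)^2$.

In both cases $d\le o(T)$. So, whenever Lemma 9 applies to a Sylow $p$-subgroup of $T$,
$$o(T)\ge |T|_p-1. \tag{1}$$

**Groups of Lie type.** Suppose $T$ is not isomorphic to $PSL_2(q)$, $Sz(q)$ or $PSL_3(4)$. Lemma 9 applies in the defining characteristic $p$, and the tables give these bounds.

| Type | $o(T)$ at most | Sylow $p$-order at least |
|---|---|---|
| $PSL_3$, $PSU_3$, $q\ge3$ | $q^2+q+1$ | $q^3$ |
| $PSL_n$, $PSU_n$, $n\ge4$ | $q^{n+1}$ | $q^{n+2}$ |
| $B_n,C_n$ $(n\ge2)$; $D_n,{}^2D_n$ $(n\ge4)$ | $q^{2n-1}$ | $q^{2n}$ |
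| ${}^2G_2$ | $q^2$ | $q^3$ |
| $G_2,{}^3D_4,{}^2F_4$ | $q^5$ | $q^6$ |
| $F_4,E_6,{}^2E_6,E_7$ | $q^{14}$ | $q^{24}$ |
| $E_8$ | $q^{36}$ | $q^{120}$ |

Each line contradicts (1).

**Alternating groups.** For $n\ge7$, $o(A_n)$ is the product of the primes among $n,n-1,n-2$. For $8\le n\le12$ it is at most $11$, while $|A_n|_2\ge64$. For $n\ge13$,
$$o(A_n)\le n(n-2)<\frac{2^{n-1}}{n+1}-1\le|A_n|_2-1.$$
So (1) leaves only $n=7$. Here (O) holds, and $d\mid35$ with $d\equiv\pm1\pmod9$. Thus $d=35$. The group $S_7$ has a mixed element of order $10$, so $G=A_7$.

**Sporadic groups and the Tits group.** Inequality (1) with $p=2$ excludes all but the following. The last column lists moduli supplied by Lemma 9.

| $T$ | $o(T)$ | Moduli |
|---|---|---|
| $M_{11}$ | $5\cdot11$ | $9$ |
| $M_{22}$ | $5\cdot7\cdot11$ | $2^7$ and $9$ |
| $M_{23}$ | $11\cdot23$ | $2^7$ |
| $J_1$ | $7\cdot11\cdot19$ | $8$ |
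| $J_3$ | $17\cdot19$ | $3^5$ |
| $J_4$ | $23\cdot29\cdot31\cdot37\cdot43$ | $2^{21}$ |
| $O'N$ | $11\cdot19\cdot31$ | $7^3$ |
| $Ly$ | $31\cdot37\cdot67$ | $5^6$ |

The groups $M_{11}$ and $J_1$ have no outer automorphisms. Only $J_1$ satisfies $|T|<o(T)^2$. In case (E) we then have $120\mid d$ and $d^2<175560$, so $d=120$.

In case (O), the divisors $d>1$ of $o(T)$ that are $\pm1$ modulo each listed modulus are $55$ for $M_{11}$, and $7,209,1463$ for $J_1$. Neither $7$ nor $1463$ is a character degree of $J_1$ [At]. This leaves the entries of row 9.

### 4.3. The three remaining types

Let $T$ be $PSL_3(4)$, $Sz(q)$ or $PSL_2(q)$, in characteristic $p$. We use their standard character tables (see [At], [S]).

If $p\mid d$, the constituents of $\chi|_T$ have $p$-defect zero. The Steinberg character is the only such character, so by Lemma 10 it equals $\chi|_T$.

If $\chi|_T$ is irreducible with parameter $\theta$, then $(*)$ shows that $\theta^2$ is faithful. So the torus has odd order and $\theta$ is faithful. When $q\ge8$ is even, this also forces $G=T$. Otherwise $G$ contains a field automorphism $x\mapsto x^{q_0}$ with $2\le q_0\le\sqrt q$. Invariance of $\chi|_T$ then requires $\theta^{q_0}=\theta^{\pm1}$, which is impossible since $0<q_0\pm1<q-1$.

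**$T=PSL_3(4)$.** Here $o(T)=315$ and $|\operatorname{Out}T|=12$. In case (E), $d=64=|G|_2$ and $G/T$ is a 2-group, so $G=T$. In case (O), $d\mid315$ and $d\equiv\pm1\pmod{|G|_2}$. This forces $d=63$ and $|G|_2=64$. Since $|G:T|$ is coprime to $63$, again $G=T$.

**$T=Sz(q)$.** In case (E), $d=q^2$ and $G=T$ in the same way. The nontrivial odd degrees of $T$ are $q^2+1$ and $q^2-1\pm\sqrt{2q}\,(q-1)$. Only the first is $\pm1$ modulo $q^2$. So case (O) also gives row 8.

**$T=PSL_2(q)$, $q\ge5$.** If $G$ contains no nontrivial field automorphism, then $G$ is $T$, $PGL_2(q)$ or $M(q)$. Every field automorphism centralizes $PSL_2(p)$. So $G$ contains none if $|PSL_2(p)|$ has both a prime divisor dividing $d$ and one not dividing $d$, since a field automorphism of prime order would then produce a mixed element.

- Suppose $p\mid d$. Then $d=q$ and there are no field automorphisms. We get row 2 or 7.
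- Suppose $p\nmid d$ and $d$ is odd, so that $\chi|_T$ is irreducible. For even $q$ we get row 3. For odd $q$ we have $d=(q+\epsilon)/2$, and Lemma 9 forces $q$ to be prime. The two characters of this degree are interchanged by $PGL_2(q)$, so $G=T$. This is row 4.
- Suppose $p\nmid d$ and $d$ is even. Again there are no field automorphisms. If $G=T$, then $d=q\pm1$ and the torus has odd order, giving row 5. Otherwise $|G:T|=2$, and $|G|_2\mid d$ forces $d=2(q\pm1)$. This contradicts Lemma 9 if $q$ is not prime. If $q$ is prime, it exceeds the largest degree $q+1$ of $G=PGL_2(q)$.

This proves necessity in Theorem 2. ∎

## 5. Proof of Theorem 3 and sufficiency in Theorem 2

We prove that determinants are nonzero by reducing modulo $p$, as in the usual proofs of Chebotarëv's theorem (see [T]). In characteristic $p$ we will place an orbit on a rational normal curve. Related group structures on Cauchy codes over finite fields are studied in [BRS].

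Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_p$, embedded in $\mathbb C$, with residue field $k\supseteq\mathbb F_{q^2}$. Let $\omega:\mathbb F_{q^2}^\times\to\mathcal O^\times$ be the Teichmüller character. Let $S_m$ be the space of binary forms of degree $m$ over $k$, with $(gf)(x)=f(xg)$.

**Lemma 11.** *Let $\Gamma\le GL_2(q)$, and let $L$ be an $\mathcal O\Gamma$-lattice whose reduction is $S_{d-1}$, up to a one-dimensional twist. Then $L\otimes\mathbb C$ is full spark modulo scalar matrices.*

*Proof.* Let $\tau$ be an indeterminate and put $t=(\tau,1)$. Evaluation at $t$ is a vector in the reduction of $L^*$, after extending scalars to $k(\tau)$. Its image under $g$ is a nonzero multiple of evaluation at $tg^{-1}$.

For $g$ distinct modulo scalars, the points $tg^{-1}$ are distinct in $\mathbb P^1$. Any $d$ of these evaluations are independent, because a nonzero form of degree $d-1$ has at most $d-1$ zeros.

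So each determinant polynomial for $L^*$ has nonzero reduction, and is therefore nonzero. Finally, $L\otimes\mathbb C$ is isomorphic to the complex conjugate of $L^*\otimes\mathbb C$. ∎

We now construct the lattices. The relation between these characters and symmetric powers is known (compare [R]). We give the constructions because we need the modules themselves, not only their composition factors.

**Steinberg.** On the upper unipotent subgroup, $S_{q-1}$ is the regular module of functions on $\mathbb F_q$. It is therefore projective, and lifts to a projective lattice. Its Brauer character is $q,1,-1$ on central, split and elliptic elements respectively. The character of the lift vanishes on $p$-singular elements, so it is the Steinberg character.

**Principal series.** Let $I$ be the lattice of functions $f:\mathbb F_q^2\setminus\{0\}\to\mathcal O$ with $f(ax)=\omega(a)f(x)$. It affords $I(1,\omega)$. A nonzero form of degree $q$ cannot vanish at all $q+1$ points of $\mathbb P^1(\mathbb F_q)$. So evaluation identifies $S_q$ with the reduction of $I$.

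**Cuspidal.** Multiplication of forms gives an exact sequence
$$0\to\det\otimes S_{q-2}\to S_1\otimes S_{q-1}\to S_q\to0.$$
The middle term is projective; let $P$ be its projective lift. The surjection lifts to a map $P\to I$, which is onto by Nakayama's lemma. Its kernel $L$ is a lattice with reduction $\det\otimes S_{q-2}$. The characters are:

| | scalar $a$ | $a$ times a nontrivial unipotent | split, eigenvalues $a\ne b$ | elliptic, eigenvalues $z,z^q$ |
|---|---|---|---|---|
| $P$ | $2q\,\omega(a)$ | $0$ | $\omega(a)+\omega(b)$ | $-\omega(z)-\omega(z^q)$ |
| $I$ | $(q+1)\omega(a)$ | $\omega(a)$ | $\omega(a)+\omega(b)$ | $0$ |

Their difference is the cuspidal character of $\pi_\omega$.

By Lemma 11, these three representations are full spark modulo the centre. This property is preserved by linear twists and by automorphisms of $\mathbb C$.

If $\alpha/\beta$ has order $q-1$, then $I(\alpha,\beta)$ is a twist of a Galois conjugate of $I(1,\omega)$. If $\theta=\omega^a$ and $\theta^{q-1}$ has order $q+1$, then $\gcd(a,q+1)=1$. Twisting changes $a$ by an arbitrary multiple of $q+1$, so we can make $a$ a unit modulo $q^2-1$. Then $\pi_\theta$ is a Galois conjugate of $\pi_\omega$. This proves sufficiency in Theorem 3.

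For necessity, the proof of Lemma 7 applies to any subgroup of $PGL_2(q)$ whose operators have been rescaled to form an ordinary representation. On the nonidentity elements of $\{\operatorname{diag}(a,1)\}$, the character of $I(\alpha,\beta)$ is $\alpha+\beta$. On the nonidentity elements of $\mathbb F_{q^2}^\times/\mathbb F_q^\times$, the character of $\theta^{-1}\pi_\theta$ is $-(1+\theta^{q-1})$. Now apply $(*)$. This proves Theorem 3. ∎

Rows 2 and 3 of Theorem 2 follow from Theorem 3 by restriction.

For row 4, let $d=(p+\epsilon)/2$. Consider a noncentral $p$-regular element of $SL_2(p)$, with lifted eigenvalues $z^{\pm1}$. The simple module $S_{d-1}$ has Brauer character
$$\frac{z^d-z^{-d}}{z-z^{-1}}=\begin{cases}0,&z^{p+\epsilon}=1,\\ \epsilon z^{(p-\epsilon)/2},&z^{p-\epsilon}=1.\end{cases}$$
These are the values of both ordinary characters of degree $d$, and the centre acts trivially on all three modules. So any lattice affording either character reduces to $S_{d-1}$, and Lemma 11 applies. This completes the proof of Theorem 2. ∎

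## 6. Proof of Theorem 4

The representation $\pi$ is induced from a linear character of $E\times\mathbb Z_N$. It therefore has a basis $(e_i)_{i\in\mathbb Z_d}$ with the following properties:

- $C_d$ acts by cyclic shifts;
- $y\in\mathbb Z_N$ acts as $\operatorname{diag}(\eta^{u^iy})$, where $\eta$ is primitive because $\pi$ is faithful;
- if $E=\mathbb F_q$ has characteristic $p$, it acts diagonally by $p$th roots of unity.

### Part (a)

The $\mathbb Z_N$-orbit of $v$ consists of the columns of $\operatorname{diag}(v)\mathcal F$. This proves necessity.

For sufficiency we use the main tool of [MO, §4]. It states that if every minor of a matrix on cyclically consecutive rows is nonzero, then the coordinatewise products of its columns with all cyclic shifts of a generic vector form a full spark frame.

Fix $k\le d$ columns of $\mathcal F$. They are independent by hypothesis. Let $r_i\in\mathbb Q(\eta)^k$ be the rows of this submatrix. The field automorphism $\sigma:\eta\mapsto\eta^u$ sends $r_i$ to $r_{i+1}$.

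Suppose $k$ consecutive rows are dependent. After applying a power of $\sigma$, some $r_j$ with $j<k$ lies in $W=\operatorname{span}(r_0,\dots,r_{j-1})$. Then $W$ is $\sigma$-stable, so it contains every row. This contradicts the fact that the rank is $k$. Hence the cited theorem applies. ∎

### Part (b)

Let $G_0=E\rtimes C_d$. Put $\zeta=\exp(2\pi\sqrt{-1}/d)$, $R=\mathbb Z[\zeta]$ and $D=\operatorname{diag}(\zeta^i)$.

**Lemma 12.** *Let $(m_g)_{g\in G_0}$ be nonnegative integers with sum $d$. For some $v$, the vectors $D^j\pi(g)v$, with $g\in G_0$ and $0\le j<m_g$, are independent.*

*Proof.* If $E=1$, these are $d$ distinct members of a Gabor system over $\mathbb Z_d$, and [M1] applies.

Let $E=\mathbb F_q$. Realize $V|_{G_0}$ as the functions on $\mathbb F_q$ modulo constants, with $(gf)(x)=f(g^{-1}x)$. We may take $e_i(x)=\psi(a_0^ix)$, for a nontrivial additive character $\psi$ and a generator $a_0$ of $\mathbb F_q^\times$. Define a multiplicative character by $\gamma(a_0)=\zeta$, and put
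$$(B_jf)(x)=\sum_{a\ne0}\gamma(a)^{-j}f(x+a),\qquad 0\le j\le q-2.$$
On $V$, the operator $B_j$ is $D^j$ times the nonzero Gauss sum $\sum_{a\ne0}\gamma(a)^{-j}\psi(a)$. So it suffices to show that the $q$ functions $1$ and $B_j(gf)$, $j<m_g$, are independent for some $f$.

Their determinant is a polynomial over $R$ in the values of $f$. Reduce it by the ring map $R\to\mathbb F_q$, $\zeta\mapsto a_0$, and substitute $f(x)=1/(t-x)$, where $t$ is an indeterminate. For $g:x\mapsto ax+b$, the function $gf$ is a nonzero multiple of $1/(t_g-x)$, where $t_g=at+b$. The $t_g$ are distinct.

By partial fractions,
$$\sum_{a\ne0}\frac{a^{q-1-j}}{z-a}=-\frac{z^{q-1-j}}{z^q-z}.$$
For $z=t_g-x$, the denominator on the right is $t_g^q-t_g$, which does not depend on $x\in\mathbb F_q$. So $B_j(gf)$ is a nonzero multiple of $(t_g-x)^{q-1-j}$.

Let $\ell$ be a linear functional on the polynomials in $x$ of degree less than $q$ that kills these polynomials and $1$. Then $F(Y)=\ell((Y-x)^{q-1})$ has degree at most $q-2$. It vanishes to order at least $m_g$ at each $t_g$, giving $q-1$ zeros, so $F=0$. Since $\binom{q-1}{j}\equiv(-1)^j\pmod p$, it follows that $\ell=0$. The determinant is therefore nonzero. ∎

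For a bijection $\sigma:\{1,\dots,d\}\to\mathbb Z_d$, define the linear form $L_\sigma(y)=\sum_j\zeta^{\sigma(j)}y_j$ on $R^d$. For each partition $\mathcal P$ of the set of these bijections, let $\Lambda_{\mathcal P}:R^d\to R^n$ have as components the differences $L_\sigma-L_\tau$, with $\sigma,\tau$ in the same part. There are finitely many such maps. Choose $c(d)\ge d!$ larger than the order of the torsion subgroup of each cokernel, and assume all prime factors of $N$ exceed $c(d)$.

Since $G$ is Frobenius, $u^e-1$ is a unit modulo $N$ for each proper divisor $e$ of $d$. So $\Phi_d(u)\equiv0\pmod N$, and $\zeta\mapsto u$ identifies $\mathbb Z_N$ with a quotient $R/\mathfrak n$.

Suppose that distinct elements $(y_j,g_j)\in\mathbb Z_N\rtimes G_0$, $1\le j\le d$, give an identically zero determinant. Expanding it,
$$\sum_\sigma\operatorname{sgn}(\sigma)\,\eta^{L_\sigma(y)}M_\sigma(v)=0,\qquad M_\sigma(v)=\prod_j(\pi(g_j)v)_{\sigma(j)}. \tag{2}$$
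Each $M_\sigma$ is a monomial whose coefficient is a root of unity of order coprime to $N$.

**Step 1: separate the powers of $\eta$.** Mann's theorem [Ma] says that, in a minimal vanishing rational combination of $m$ roots of unity, the ratios of the roots have orders divisible only by primes at most $m$. Split each coefficient of (2) into minimal vanishing subsums. These have at most $d!$ terms, so $L_\sigma(y)\in\mathbb Z_N$ is constant on each of them. Let $\mathcal P$ partition the bijections according to the value of $L_\sigma(y)$. Then
$$\sum_{\sigma\in\mathcal C}\operatorname{sgn}(\sigma)M_\sigma=0\qquad\text{for each part }\mathcal C\in\mathcal P. \tag{3}$$

**Step 2: lift $y$ to $R^d$.** Put $\Lambda=\Lambda_{\mathcal P}$. As $R$ is a Dedekind domain, $\operatorname{coker}\Lambda$ is the sum of a projective module and a finite module, and the latter has order coprime to $N$. Hence
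$$(\operatorname{im}\Lambda\cap\mathfrak nR^n)/\mathfrak n\operatorname{im}\Lambda=\operatorname{Tor}_1^R(\operatorname{coker}\Lambda,R/\mathfrak n)=0.$$
For any lift $y'\in R^d$ of $y$, we therefore have $\Lambda y'=\Lambda y''$ for some $y''\in\mathfrak nR^d$. Then $\tilde y=y'-y''$ lifts $y$, and $L_\sigma(\tilde y)$ is constant on each part of $\mathcal P$.

**Step 3: pass to a limit.** By (3), for all $s\in\mathbb C$ and all $v$,
$$\det\big(e^{s\tilde y_jD}\pi(g_j)v\big)_j=\sum_\sigma\operatorname{sgn}(\sigma)\,e^{sL_\sigma(\tilde y)}M_\sigma(v)=0.$$
Let $m_g=\#\{j:g_j=g\}$. For fixed $g$, the corresponding $\tilde y_j$ are distinct. For $s\neq0$, replace those columns by the successive divided differences of $z\mapsto e^{zD}\pi(g)v$ at the points $s\tilde y_j$, and let $s\to0$. We find that the vectors $D^j\pi(g)v/j!$, $j<m_g$, are dependent for every $v$. This contradicts Lemma 12. ∎

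## 7. Proof of Theorem 5

Abelian groups are trivially irreducibly full spark, and the groups $\mathbb F_p\rtimes H$ are so by [MO]. For nonprime $q$, the only nonlinear irreducible representation of $AGL_1(q)$ is full spark by Theorem 4(b). The nonlinear irreducible representations of $A_5=SL_2(4)$ are all covered by Theorem 3, because the torus orders $3$ and $5$ are prime.

Conversely, let $G$ be nonabelian and irreducibly full spark. All its nonlinear irreducible representations occur in Theorem 2. In particular they are faithful, so every proper quotient of $G$ is abelian.

In row 1, the Frobenius kernel must then be minimal normal. This gives $\mathbb F_p\rtimes H$ or $AGL_1(q)$. The groups in row 6 have a nonabelian proper quotient.

Every group in the remaining rows, except $A_5$, has a nonlinear irreducible character absent from the table:

- For $PSL_2(q)$ with odd $q\ge7$, take a character of degree $q+\epsilon$.
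- For $PSL_2(q)$ with even $q\ge8$, take a parameter of order $3$. It is not faithful, since $3$ properly divides one of $q\pm1$.
- For $PGL_2(q)$ with odd $q\ge5$, and for $M(q)$, take a character lying over a nontrivial character of the socle other than the Steinberg character.
- For $Sz(q)$, take degree $(q-1)\sqrt{q/2}$.
- For $A_7$, $PSL_3(4)$, $M_{11}$ and $J_1$, take degrees $6$, $20$, $10$ and $56$. ∎
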